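\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bo}{\mathfrak b}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Balanced presentations]
{Balanced presentations of matrix rings and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A presentation of a matrix ring over $\Z$, or of a semisimple Lie algebra,
cannot have fewer relations than generators; it is \emph{balanced} when the two
numbers agree. We prove that $M_n(\Z)$ and $M_n(\Z/N)$ have presentations with
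$2$ generators and $2$ relations, settling a problem of Kassabov. The same holds
for $M_n(R)$ when $R$ is any finitely presented ring and $n$ is large, for every
real or complex semisimple Lie algebra, and for every Kac--Moody algebra with a
nonsingular symmetrizable Cartan matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rings and algebras are associative and have a unit, unless they are called Lie
algebras. An algebra $A$ over a commutative ring $K$ has a \emph{presentation
with $d$ generators and $r$ relations} if
$$
A\cong K\langle x_1,\dots,x_d\rangle/(f_1,\dots,f_r)
$$
for some elements $f_i$ of the free algebra. Presentations of rings are the
case $K=\Z$, and presentations of Lie algebras are defined using free Lie
algebras. We write $d(A)$ for the least number of generators of $A$.

If $A$ is $M_n(\Z)$, a nonzero finite ring or a semisimple Lie algebra, then
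every presentation of $A$ satisfies
\begin{equation}\label{ineq}
r\ge d
\end{equation}
(Lemma~\ref{lower}). A presentation with $r=d$ is \emph{balanced}. When such an
$A$ is not commutative we have $d\ge2$, so the smallest conceivable presentation
has $2$ generators and $2$ relations.

Petrenko and Sidki \cite{PS} gave $2$-generator presentations of $M_n(\Z)$ in
which the number of relations grows with $n$. Kassabov \cite{Kas} reduced this
number to $3$: for $n\ge2$ and $N\ge0$,
$$
M_n(\Z/N)\cong\langle x,y\mid x^n=y^n=0,\ xy+(N+1)y^{n-1}x^{n-1}=1\rangle ,
$$
where $\Z/0=\Z$. For $M_n(\Z)$ he proved (\ref{ineq}), and observed that the
relation bimodule of this presentation is generated by $2$ elements, but that
merging the first two relations into $x^n=y^n$ gives a larger ring. He left open
whether the rings $M_n(\Z)$ and $M_n(\Z/N)$ can be defined by $2$ relations. They
can:

\begin{theorem}\label{integers}
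For all $n\ge2$ and $N\ge0$,
$$
M_n(\Z/N)\cong\langle x,y\mid x^n=0,\
yx+x^{n-1}y^n+Nx^{n-2}y^{n-1}x^{n-1}y^{n-1}=1\rangle .
$$
In particular, $M_n(\Z)\cong\langle x,y\mid x^n=0,\ yx+x^{n-1}y^n=1\rangle$.
\end{theorem}

For $N=0$ these relations have a known shape. Agnarsson, Amitsur and Robson
\cite{AAR} showed that relations $x^n=0$ and $ax^i+x^{n-i}b=1$, with $0<i<n$,
make a ring into an $n\times n$ matrix ring over \emph{some} ring. Agnarsson and
Mendelson \cite{AM} determined the resulting algebras when $n=2$ and $a,b$ are
powers of one generator with coprime exponents, so the case $n=2$, $N=0$ of the
theorem belongs to their work. The term involving $N$ takes us outside the scope
of that criterion. Terms of this kind allow us to prescribe the coefficient ring
arbitrarily:

\begin{theorem}\label{general}
Let $R$ be an algebra over a commutative ring $K$, and let $n\ge2$.
\begin{enumerate}
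\item[\rm(a)] If $R$ has a presentation with $n+an^2$ generators and
$2n-1+bn^2$ relations, for integers $a,b\ge0$, then $M_n(R)$ has one with $2+a$
generators and $2+b$ relations.
\item[\rm(b)] If $R$ has a presentation with $d$ generators and $r$ relations,
and $n\ge\max\{d,\,r-d+1\}$, then $M_n(R)$ has one with $2$ generators and $2$
relations.
\end{enumerate}
\end{theorem}

As a ring, a finite field $\Z[s]/(p,f(s))$ has $1$ generator and $2$ relations.
Hence:

\begin{corollary}\label{morita}
Every noncommutative finite simple ring has a presentation with $2$ generators
and $2$ relations. Every finitely presented ring is Morita equivalent to a ring
having such a presentation.
\end{corollary}

Part (a) shows that a finite ring with a balanced presentation can need any
number of generators:

\begin{corollary}\label{manygens}
For each $d\ge2$ there are infinitely many finite semisimple rings $A$ such that
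$d(A)=d$ and $A$ is defined by $d$ relations on $d$ generators.
\end{corollary}

We also solve the corresponding problem for real and complex semisimple Lie
algebras. Kuranishi \cite{Ku} proved that they are $2$-generated. In rank $\ell$,
Serre's presentation \cite[Ch.~VI]{Se} has $3\ell$ generators and on the order of
$\ell^2$ relations. Grozman and Leites \cite{GL} gave defining relations for
simple Lie algebras on a pair of generators attached to a principal
$\mathfrak{sl}_2$. We know of no earlier presentation with $2$ relations in rank
greater than $1$. Recall that a semisimple Lie algebra is \emph{quasi-split} if
it has a Borel subalgebra defined over the ground field.

\begin{theorem}\label{semisimple}
Let $\g$ be a semisimple Lie algebra over a field $F$ of characteristic $0$. If
$\g$ is quasi-split over an extension of $F$ of degree at most $2$, then $\g$ has
a presentation over $F$ with $2$ generators and $2$ relations. In particular,
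this holds for all real and all complex semisimple Lie algebras.
\end{theorem}

This is the counterpart, for Lie algebras, of Wilson's conjecture \cite{Wi} on
the universal covers of finite simple groups. The proof is constructive, and
does not depend on finite dimensionality. For a generalized Cartan matrix $C$,
let $\g(C)$ be the Lie algebra defined by the Chevalley--Serre relations
(\ref{serre}). When $C$ is symmetrizable this is the derived algebra of the
Kac--Moody algebra of $C$, by the Gabber--Kac theorem \cite[Theorem~9.11]{Kac};
it is the whole Kac--Moody algebra if also $\det C\ne0$.

\begin{theorem}\label{kacmoody}
Let $C$ be a generalized Cartan matrix in which any set of at most $4$ columns
is linearly independent. Then, over any field of characteristic $0$, $\g(C)$ has
a presentation with $2$ generators and $2$ relations.
\end{theorem}

The hypothesis holds for all nonsingular $C$, and for all indecomposable affine
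$C$ of size at least $5$. For example, the infinite-dimensional simple Lie
algebra $E_{10}$ is defined by $2$ relations.

In all of these theorems the first relation splits the algebra into many
components, and the second places a different relator in each of them. For rings
the components are matrix entries. For Lie algebras they are the eigenspaces of
a regular element, which is the device used for generators in \cite{Ku}. Many
relators are also packed into one in the recent two-relator groups of MacManus
and Vankov \cite{MV}, where the aim is an embedding rather than an isomorphism.

We do not treat arbitrary forms over arbitrary fields, nor Lie algebras in
positive characteristic. In particular, we leave open:

\begin{question}
Does every semisimple Lie algebra in characteristic $0$, and every central
simple algebra, have a presentation with $2$ generators and $2$ relations over
its ground field?
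\end{question}

The plan is the following. Two elementary lemmas are collected in
\S\ref{prelim}. Theorems~\ref{integers} and~\ref{general} are proved in
\S\ref{matrix}, and Corollary~\ref{manygens} in \S\ref{products}. In \S\ref{lie}
we deal with split Lie algebras and prove Theorem~\ref{kacmoody}. Galois descent
then gives Theorem~\ref{semisimple} in \S\ref{forms}.

\section{Preliminaries}\label{prelim}

We begin with (\ref{ineq}); for $M_n(\Z)$ it is in \cite{Kas}.

\begin{lemma}\label{lower}
Suppose that $A$ has a presentation with $d$ generators and $r$ relations. Then
$r\ge d$ if either
\begin{enumerate}
\item[\rm(a)] $A$ is a ring and $0<\dim_F (A\otimes F)<\infty$ for some field $F$, or
\item[\rm(b)] $A$ is a Lie algebra over a field and $A=[A,A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $B=A\otimes F$ and $m=\dim B$. Embedding $B$ in $\End_F(B)$ by left
multiplication makes $\End_F(B)$ a $B$-bimodule. The derivations from
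$F\langle x_1,\dots,x_d\rangle$ to this bimodule that vanish on the relators form
a space of dimension at least $(d-r)m^2$, and they are the derivations of $B$.
Given one of them, $\delta$, put $\phi(b)=\delta(b)(1)$. Then $\phi(1)=0$ and
$\delta(a)(b)=\phi(ab)-a\phi(b)$, so $\phi$ determines $\delta$. Hence
$(d-r)m^2\le m^2-m$.

(b) The relators must span the abelianization of the free Lie algebra.
\end{proof}

\begin{lemma}\label{eigen}
Let $\Lambda$ be a nonempty finite subset of a field $F$, and put
$P(T)=\prod_{\lambda\in\Lambda}(T-\lambda)$.
\begin{enumerate}
\item[\rm(a)] There is an isomorphism of Lie algebras
$$
\langle x,y\mid P(\ad x)y=0\rangle\cong
\langle x,\ y_\lambda\ (\lambda\in\Lambda)\mid [x,y_\lambda]=\lambda y_\lambda\rangle
$$
fixing $x$ and sending $y$ to $\sum y_\lambda$.
\item[\rm(b)] Suppose that $[x,\rho_\lambda]=\lambda\rho_\lambda$ for
$\lambda\in\Lambda$, in some Lie algebra. Then the ideal generated by
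$\sum\rho_\lambda$ contains every $\rho_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\lambda$ be the polynomial of degree less than $|\Lambda|$ with value $1$
at $\lambda$ and $0$ on the rest of $\Lambda$. Then $\sum P_\lambda=1$ and $P$
divides $(T-\lambda)P_\lambda$. Thus $y_\lambda\mapsto P_\lambda(\ad x)y$ defines
the inverse map in (a). For (b), apply $P_\lambda(\ad x)$ to the sum.
\end{proof}

\section{Matrix rings}\label{matrix}

Fix $n\ge2$, and number rows and columns from $0$ to $n-1$. For elements
$s_0,\dots,s_{n-1}$ of a ring $S$, define $X$ and $Y=Y(s_0,\dots,s_{n-1})$ in
$M_n(S)$ by
$$
X=\sum_{i=1}^{n-1}E_{i,i-1},\qquad
Y=\sum_{i=0}^{n-2}E_{i,i+1}+\sum_{j=0}^{n-1}s_jE_{n-1,j}.
$$
Then $X^{n-1}=E_{n-1,0}$ and $X^n=0$. Also, for $0\le i,j<n$,
\begin{equation}\label{model1}
1-XY=E_{00},\qquad X^iE_{00}Y^j=E_{ij},\qquad
E_{00}Y^n=\sum_{k=0}^{n-1}s_kE_{0k},
\end{equation}
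and
\begin{equation}\label{model2}
1-YX=E_{n-1,n-1}-\sum_{j=1}^{n-1}s_jE_{n-1,j-1}.
\end{equation}
By (\ref{model1}), the subring generated by $X$ and $Y$ contains all $E_{ij}$ and
all $s_jE_{00}$.

Now let $A$ be any $K$-algebra with elements $x,y$ such that $x^n=0$. Put
\begin{equation}\label{notation}
t=y^{n-1}x^{n-1},\qquad w=(1-xy)t,\qquad U=\{u\in A\mid ux=0\}.
\end{equation}
The left ideal $U$ contains $t$ and $w$. Call $u\in U$ \emph{$k$-good} if
$uy^jx=uy^{j-1}$ for $1\le j\le k$; every element of $U$ is $0$-good. If $u$ is
$k$-good then $uy^j(1-xy)=0$ for $1\le j\le k$, while $u(1-xy)=u$. Consequently,
for a $k$-good $u$ and any $i\ge0$,
\begin{equation}\label{good}
uy^kx^i=\begin{cases}uy^{k-i}&\text{if }i\le k,\\ 0&\text{if }i>k,\end{cases}
\qquad\text{and}\qquad uy^kx^iw=\delta_{ik}\,ut .
\end{equation}
In particular, $ut=u$ if $u$ is $(n-1)$-good.

The first lemma is a variant of the criterion in \cite{AAR} that keeps track of
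the matrices of $x$ and $y$.

\begin{lemma}\label{units}
Suppose that every element of $U$ is $(n-1)$-good. Then the elements
$e_{ij}=x^iwy^j$, $0\le i,j<n$, form a full set of matrix units in $A$. The
resulting isomorphism
$$
A\to M_n(wAw),\qquad v\mapsto (wy^i\,v\,x^jw)_{i,j},
$$
sends $x$ to $X$ and $y$ to $Y(s_0,\dots,s_{n-1})$, where $s_j=wy^nx^jw$.
\end{lemma}

\begin{proof}
By (\ref{good}) we have $wy^jx^kw=\delta_{jk}w$ for $0\le j<n$ and $k\ge0$. This
gives $e_{ij}e_{kl}=\delta_{jk}e_{il}$, as well as the stated entries of $x$ and
$y$. It remains to prove that $\sum e_{ii}=1$.

If $vx^{k+1}=0$ with $0\le k<n$, then $u=vx^k$ lies in $U$ and $(v-uy^k)x^k=0$.
Since $x^n=0$, induction on $k$ gives $A=\sum_{k=0}^{n-1}Uy^k$. By (\ref{good}),
right multiplication by $\sum e_{ii}$ fixes each $uy^k$, and hence it fixes $1$.
\end{proof}

In our presentations the hypothesis of Lemma~\ref{units} will at first hold only
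up to error terms. The main point is that errors of the following form must
vanish.

\begin{lemma}\label{errors}
Let $c_0,\dots,c_{n-2}\in A$ satisfy $Uc_k\subseteq U$. Suppose that
\begin{equation}\label{error}
uy^k-uy^{k+1}x=utc_ky^{n-1}
\end{equation}
whenever $0\le k\le n-2$ and $u$ is $k$-good. Then every element of $U$ is
$(n-1)$-good, and $Uc_k=0$ for all $k$.
\end{lemma}

\begin{proof}
First let $u\in U$ satisfy $ut=0$. By (\ref{error}) and induction, $u$ is
$(n-1)$-good, so $u=ut=0$. Thus right multiplication by $t$ is injective on $U$.

Now let $u$ be any $k$-good element, with $k\le n-2$, and multiply (\ref{error})
on the right by $x^{n-1}$. The left side becomes $0$, by (\ref{good}) and
$x^n=0$. Hence $(utc_k)t=0$. Since $utc_k\in U$, we get $utc_k=0$, and
(\ref{error}) says that $u$ is $(k+1)$-good. So every $u\in U$ is $(n-1)$-good,
and $uc_k=utc_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integers}]
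Let $A$ be the ring defined by the presentation. Its second relation is
$$
1-yx=x^{n-1}y^n+Nx^{n-2}ty^{n-1}.
$$
Multiply this on the left by $uy^k$, where $u$ is $k$-good and $k\le n-2$. By
(\ref{good}) we obtain (\ref{error}), with $c_{n-2}=N$ and all other $c_k=0$.
Lemmas~\ref{errors} and~\ref{units} identify $A$ with $M_n(S)$, where $S=wAw$,
and $x,y$ with $X,Y(s_0,\dots,s_{n-1})$. Moreover $Nw=0$, so $S$ is a
$\Z/N$-algebra.

Over any $\Z/N$-algebra, (\ref{model1}) and (\ref{model2}) show that $X$ and $Y$
satisfy the second relation if and only if $s_{n-1}=1$ and $s_{j-1}=-s_j$ for
$1\le j<n$. Therefore $s_j=(-1)^{n-1-j}$ in $S$. Let $X,Y$ now denote the
matrices over $\Z/N$ with these entries. We have a homomorphism
$A\to M_n(\Z/N)$ sending $x,y$ to $X,Y$, and the map $\Z/N\to S$ induces a
homomorphism $M_n(\Z/N)\to A$ sending $X,Y$ to $x,y$. Since $X$ and $Y$ generate
$M_n(\Z/N)$, these maps are mutually inverse.
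\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(a) The indices $i,j$ range from $0$ to $n-1$. Let $H$ be the set of the $2n-1$
pairs $(i,j)$ with $\max\{i,j\}=n-1$. Name the generators of $R$ as $s_j$ and
$s_{lij}$ ($1\le l\le a$), and its relators as $f_{ij}$ ($(i,j)\in H$) and
$g_{lij}$ ($1\le l\le b$). Define $t,w\in K\langle x,y,z_1,\dots,z_a\rangle$ as in
(\ref{notation}). For a polynomial $f$ in the generators of $R$, let $\tilde f$
be the result of the substitution
$$
s_j\mapsto y^nx^jw,\qquad s_{lij}\mapsto y^iz_lx^jw .
$$
Let $A$ have generators $x,y,z_1,\dots,z_a$ and the $2+b$ relations $x^n=0$,
\begin{equation}\label{hook}
(1-x^{n-1}y^{n-1})(1-yx)=\sum_{(i,j)\in H}x^iw\tilde f_{ij}y^j,
\end{equation}
\begin{equation}\label{extra}
\sum_{i,j}x^iw\tilde g_{lij}y^j=0\qquad(1\le l\le b).
\end{equation}

Send $x,y,z_l$ to the matrices $X$, $Y(s_0,\dots,s_{n-1})$ and
$Z_l=(s_{lij})_{i,j}$, which generate $M_n(R)$. By (\ref{model1}), $w$ goes to
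$E_{00}$ and $w\tilde s$ goes to $sE_{00}$ for each generator $s$. Hence
$w\tilde f$ goes to $fE_{00}$ for every polynomial $f$, and the sums in
(\ref{hook}) and (\ref{extra}) go to $0$. So does the left side of (\ref{hook}),
because $X^{n-1}Y^{n-1}=E_{n-1,n-1}$ and $1-YX$ is zero outside its last row. We
thus have a homomorphism $A\to M_n(R)$.

To construct its inverse, work in $A$. Each $\tilde s$ lies in $Aw\subseteq U$,
so $U\tilde f\subseteq U$ for every $f$. Multiply (\ref{hook}) on the left by
$uy^k$, where $u$ is $k$-good and $k\le n-2$. The only pair in $H$ with first
entry $k$ is $(k,n-1)$, so (\ref{good}) gives (\ref{error}) with
$c_k=\tilde f_{k,n-1}$. Lemmas~\ref{errors} and~\ref{units} now identify $A$ with
$M_n(S)$, where $S=wAw$.

Since $w^2=w$, we have $\tilde sw=\tilde s$ for each generator $s$. Therefore
$\theta(f)=w\tilde f$ defines a homomorphism from the free algebra on the
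generators of $R$ to $S$. Under our identification,
$$
x=X,\qquad y=Y(\theta(s_0),\dots,\theta(s_{n-1})),\qquad
z_l=(\theta(s_{lij}))_{i,j},
$$
and $x^iw\tilde fy^j=\theta(f)E_{ij}$. The left side of (\ref{hook}) is $0$ for
the same reason as before. Comparing entries in (\ref{hook}) and (\ref{extra})
shows that $\theta$ kills all the $f_{ij}$ and $g_{lij}$. Thus $\theta$ induces a
homomorphism $M_n(R)\to A$ sending $X,Y,Z_l$ to $x,y,z_l$, as required.

(b) Adjoin $n-d$ generators, each with a relation setting it equal to $0$. There
are now $n$ generators and $r+n-d\le 2n-1$ relations. Add trivial relations if
necessary, and apply (a) with $a=b=0$.
\end{proof}

\section{Direct powers}\label{products}

Fix a prime $p$, and let $S_e$ be the direct product of $p^e$ copies of $\F_p$.

\begin{lemma}\label{power}
Let $e\ge0$ and $n\ge2$.
\begin{enumerate}
\item[\rm(a)] The ring $S_e$ has a presentation with $e$ generators and $e+1$
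relations.
\item[\rm(b)] If $M_n(S_e)$ is generated by $c$ elements, then $e\le(c-1)n^2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $S_0$ is defined by the relation $p=0$. Let $\epsilon_i$ be the
primitive idempotents of $S_{e-1}$. Adjoin to $S_{e-1}$ a generator $s$ and the
relation $s=(s')^p$, where $s'=\sum_i\epsilon_is\epsilon_i$. Since $s'$ commutes
with every $\epsilon_i$, so does $s$. Hence $s=s'$, and the new ring is
$S_{e-1}[s]/(s^p-s)\cong S_e$.

(b) This is the usual count of generating tuples. The $p^e$ projections of a
generating $c$-tuple are generating $c$-tuples of $M_n(\F_p)$, no two of them
conjugate. The group $\PGL(n,p)$ acts freely on generating tuples, and its order
is $p^{n^2-1}\prod_{i=2}^n(1-p^{-i})>p^{n^2-2}$. Thus $e+n^2-2<cn^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{manygens}]
For any $p$ and any $n\ge2$, put $e=n+(d-2)n^2$ and $A=M_n(S_e)$. Since
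$e+1\le2n-1+(d-2)n^2$, Lemma~\ref{power}(a) and Theorem~\ref{general}(a) give a
presentation of $A$ with $d$ generators and $d$ relations. By
Lemma~\ref{power}(b), $d-1$ elements do not generate $A$.
\end{proof}

These rings also show how large the matrices in Corollary~\ref{morita} need to
be. Suppose that $R$ has a presentation with at most $m^2$ generators and at
most $m^2$ relations, where $m\ge2$. After padding the presentation,
Theorem~\ref{general}(a) presents $M_m(R)$ with $3$ generators and $4$ relations.
Part (b) then presents $M_{3m}(R)$ with $2$ generators and $2$ relations. On the
other hand, for $R=S_{m^2-1}$ the ring $M_n(R)$ is not even $2$-generated if
$2\le n<m$.

\section{Some Lie presentations}\label{lie}

Let $F$ be a field of characteristic $0$ and $C=(a_{ij})$ a generalized Cartan
matrix of size $\ell$. The Lie algebra $\g(C)$ has generators $e_i,f_i,h_i$ and
relations
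\begin{equation}\label{serre}
\begin{gathered}
{}[h_i,h_j]=0,\qquad [e_i,f_j]=\delta_{ij}h_i,\\
{}[h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,\\
(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\quad(i\ne j).
\end{gathered}
\end{equation}
For $C$ of finite type it is the split semisimple Lie algebra of that type, by
Serre's theorem. In order to use Lemma~\ref{eigen}(b) we need a presentation with
only one relator of each weight. In (\ref{serre}) there are too many of weight
$0$, and too many having the weight of $e_j$ or of $f_j$.

Let $\alpha_1,\dots,\alpha_\ell$ be the standard basis of $\Z^\ell$. Put
$M=\max|a_{ij}|$, and let $\Omega$ consist of the vectors
$$
0,\qquad \pm\alpha_j,\qquad \alpha_i-\alpha_j,\qquad
\pm(\alpha_j+(1-a_{ij})\alpha_i)\qquad(i\ne j).
$$
Call a row vector $c\in F^\ell$ \emph{generic} if
\begin{itemize}
\item[(G1)] $\sum c_im_i\ne0$ for all integers $0\le m_i\le M$, not all zero, and
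\item[(G2)] the map $\mu\mapsto cC\mu$ is injective on $\Omega$.
\end{itemize}
We assume from now on that any set of at most $4$ columns of $C$ is linearly
independent. The difference of two elements of $\Omega$ has at most $4$ nonzero
coordinates. Hence the generic vectors form the complement of finitely many
hyperplanes, and in particular they exist.

Fix a generic $c$, put $\lambda_j=\sum_ic_ia_{ij}$, and let
$$
L_c=\langle x,e_1,\dots,e_\ell,f_1,\dots,f_\ell\mid
[x,e_j]=\lambda_je_j,\ [x,f_j]=-\lambda_jf_j\rangle .
$$
The $2\ell$ numbers $\pm\lambda_j$ are distinct by (G2). So, by
Lemma~\ref{eigen}(a), $L_c$ has a presentation with $2$ generators and $1$
relation. In $L_c$ we define $h_i=[e_i,f_i]$, and consider the following
elements:
\begin{itemize}
\item[(R1)] $x-\sum_ic_ih_i$;
\item[(R2)] $[e_i,f_j]$ for $i\ne j$;
\item[(R3)] $(\ad e_i)^{1-a_{ij}}e_j$ and $(\ad f_i)^{1-a_{ij}}f_j$ for $i\ne j$;
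\item[(R4)] $[h_j,e_j]-2e_j$ and $[h_j,f_j]+2f_j$ for all $j$.
\end{itemize}
If $a_{ij}=0$ then $(i,j)$ and $(j,i)$ give the same elements in (R3) up to
sign, and we list them only once. With this convention there is exactly one
element $\rho_\mu$ in the list for each weight $\mu\in\Omega$, and
$[x,\rho_\mu]=(cC\mu)\rho_\mu$. By (G2) these eigenvalues are distinct. All the
$\rho_\mu$ lie in the kernel of the surjection
$$
\varphi\colon L_c\to\g(C),\qquad
x\mapsto\sum_i c_ih_i,\quad e_j\mapsto e_j,\quad f_j\mapsto f_j .
$$

\begin{lemma}\label{range}
Consider a quotient of $L_c$ in which {\rm(R2)} and {\rm(R3)} vanish, and
{\rm(R4)} vanishes for the index $i$. Then, for $j\ne i$,
$$
\prod_{m=0}^{-a_{ij}}(\ad h_i+m)\,e_j=0
\qquad\text{and}\qquad
\prod_{m=0}^{-a_{ij}}(\ad h_i-m)\,f_j=0 .
$$
\end{lemma}

\begin{proof}
The operators $e=\ad e_i$, $f=\ad f_i$ and $h=\ad h_i$ satisfy the relations of
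$\mathfrak{sl}_2$. If $fv=0$ then $fhv=0$ and $fe^kv=-ke^{k-1}(h+k-1)v$. By
induction,
$$
f^ke^kv=(-1)^kk!\,h(h+1)\cdots(h+k-1)v .
$$
Taking $v=e_j$ and $k=1-a_{ij}$ gives the first identity. For the second,
replace $(e,f,h)$ by $(f,e,-h)$ and take $v=f_j$.
\end{proof}

Indices $i\ne j$ are \emph{adjacent} if $a_{ij}\ne0$.

\begin{lemma}\label{finish}
Consider a quotient of $L_c$ in which {\rm(R1)--(R4)} vanish. Suppose that
$[h_i,h_{i'}]=0$ whenever $i$ and $i'$ are adjacent to a common index. Then all
the relations {\rm(\ref{serre})} hold.
\end{lemma}

\begin{proof}
Fix $j$, let $J$ be the set of indices adjacent to $j$, and put
$D_i=\ad h_i-a_{ij}$. For $i\notin J$ we have $D_ie_j=0$, by (R4) if $i=j$ and
by Lemma~\ref{range} otherwise. Since $[x,e_j]=\lambda_je_j$, (R1) gives
\begin{equation}\label{sum}
\sum_{i\in J}c_iD_ie_j=0 .
\end{equation}
The $D_i$ with $i\in J$ commute, and $\prod_{m=0}^{-a_{ij}}(D_i-m)e_j=0$ by
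Lemma~\ref{range}. Hence $e_j$ is a sum of simultaneous eigenvectors for these
operators, with distinct systems of integer eigenvalues $(m_i)_{i\in J}$
satisfying $0\le m_i\le M$. By (\ref{sum}), each system that occurs has
$\sum c_im_i=0$, and so is zero by (G1). Thus $[h_i,e_j]=a_{ij}e_j$ for all $i$.

The same argument, with $-\ad h_i-a_{ij}$ in place of $D_i$, gives
$[h_i,f_j]=-a_{ij}f_j$. It follows that $[h_i,h_j]=[h_i,[e_j,f_j]]=0$.
\end{proof}

\begin{proposition}\label{finitetype}
If $C$ has finite type, then {\rm(R1)--(R4)} generate $\ker\varphi$ as an ideal.
\end{proposition}

\begin{proof}
Let $L$ be the quotient of $L_c$ by these elements. A Dynkin diagram has no
triangles, so distinct indices $i,i'$ with a common neighbor are not adjacent.
By (R2) and (R3), $e_i$ and $f_i$ then commute with $e_{i'}$ and $f_{i'}$, whence
$[h_i,h_{i'}]=0$. Lemma~\ref{finish} gives a homomorphism $\g(C)\to L$. In view
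of (R1), it is inverse to the map induced by $\varphi$.
\end{proof}

With Lemma~\ref{eigen}(b), this already presents every split semisimple Lie
algebra as $L_c/(\sum\rho_\mu)$. The choices can be made explicit. Take
$\lambda_j=10^j$. Then (G2) holds because the coordinates of elements of $\Omega$
lie between $-4$ and $4$, and (G1) holds because $C^{-1}$ has nonnegative
entries, so that all $c_i>0$. The first relation is then
$\prod_{j=1}^\ell\big((\ad x)^2-100^j\big)y=0$.

For a general diagram we modify (R4), so that it also forces the $h_i$ to
commute.

\begin{proof}[Proof of Theorem~\ref{kacmoody}]
For an integer $a$ with $|a|\le M$, choose a polynomial $q_a$ with value $1$ at
$a$ and $0$ at all other integers in $[-2M,2M]$. Put
$\pi_j^{\pm}=\prod_{i<j}q_{\pm a_{ij}}(\ad h_i)$, with the factors in any fixed
order, and replace (R4) by
\begin{itemize}
\item[(R4$'$)] $\pi_j^+[h_j,e_j]-2e_j$ and $\pi_j^-[h_j,f_j]+2f_j$ for all $j$.
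\end{itemize}
These elements lie in $\ker\varphi$. Since $[x,h_i]=0$, they have the same
eigenvalues for $\ad x$ as the ones they replace. By Lemma~\ref{eigen}, the
quotient $L$ of $L_c$ by (R1)--(R3) and (R4$'$) has a presentation with $2$
generators and $2$ relations.

We prove by induction on $j$ that, in $L$, (R4) vanishes for the index $j$ and
$[h_i,h_j]=0$ for all $i<j$. Assume this for all smaller indices, and let $i<j$.
By Lemma~\ref{range}, $e_j$ and $f_j$ are sums of eigenvectors of $\ad h_i$, with
integer eigenvalues in $[-M,0]$ and $[0,M]$ respectively. Hence
$[h_j,e_j]=[[e_j,f_j],e_j]$ is a sum of eigenvectors with integer eigenvalues in
$[-2M,2M]$, and so is killed by $(\ad h_i-a_{ij})q_{a_{ij}}(\ad h_i)$. As
$h_1,\dots,h_{j-1}$ commute, (R4$'$) now gives $[h_i,e_j]=a_{ij}e_j$. Similarly
$[h_i,f_j]=-a_{ij}f_j$, and therefore $[h_i,h_j]=0$. It follows that $\ad h_i$
multiplies $[h_j,e_j]$ by $a_{ij}$ and $[h_j,f_j]$ by $-a_{ij}$. These two
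elements are thus fixed by $\pi_j^+$ and $\pi_j^-$ respectively, and (R4$'$)
reduces to (R4) for the index $j$. This completes the induction.

Lemma~\ref{finish} now applies, and gives $L\cong\g(C)$ as in
Proposition~\ref{finitetype}.
\end{proof}

\section{Non-split forms}\label{forms}

Let $\g$ and $F$ be as in Theorem~\ref{semisimple}. We first recall the standard
construction of a Cartan subalgebra from a pair of conjugate Borel subalgebras.

\begin{lemma}\label{cartan}
There are a Cartan subalgebra $\h$ of $\g$, a finite Galois extension $F'/F$
splitting $\h$, and a base $\Pi$ of the root system, such that every element of
$\Gamma=\operatorname{Gal}(F'/F)$ sends $\Pi$ to $\Pi$ or to $-\Pi$.
\end{lemma}

\begin{proof}
If $\g$ is quasi-split, take $\h$ inside a Borel subalgebra defined over $F$.
Otherwise $\g$ is quasi-split over a quadratic extension $F_2$. Let $\mathcal B$
be the variety of Borel subalgebras. Over $F_2$ it contains an affine space, the
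big Bruhat cell, as a dense open subset. Hence the $F$-points of the Weil
restriction of $\mathcal B_{F_2}$ to $F$ are Zariski dense. Over $F_2$ this Weil
restriction is $\mathcal B\times\mathcal B$, and its $F$-points are the pairs
$(\bo,\bar\bo)$ with $\bo\in\mathcal B(F_2)$, the bar denoting Galois conjugation.

Opposite pairs form a nonempty open subset of $\mathcal B\times\mathcal B$, so
some $\bo$ is opposite to $\bar\bo$. Then $\bo\cap\bar\bo=\h\otimes F_2$ for a
Cartan subalgebra $\h$ of $\g$. Take $F'\supseteq F_2$ splitting $\h$, and let
$\Pi$ be the base determined by $\bo$.
\end{proof}

We shall use the following remark three times. If $V$ is a finite-dimensional
$F$-space, then some vector of $V$ avoids any given finite set of proper
$F'$-subspaces of $V\otimes F'$. Indeed, each of them meets $V$ in a proper
subspace, and $F$ is infinite.

\begin{proof}[Proof of Theorem~\ref{semisimple}]
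Take $\h,F',\Gamma$ and $\Pi=\{\alpha_1,\dots,\alpha_\ell\}$ as in
Lemma~\ref{cartan}. Let $C$ be the Cartan matrix, and put $\Sigma=\Pi\cup-\Pi$.
Choose root vectors $v_\alpha\in\g\otimes F'$ for $\alpha\in\Sigma$, such that
$[v_\alpha,v_{-\alpha}]$ is the coroot $\alpha^\vee$. They identify $\g\otimes F'$
with $\g(C)$. Each $\gamma\in\Gamma$ permutes the roots and coroots compatibly,
so
\begin{equation}\label{galois}
\gamma(v_\alpha)=\tau_\alpha v_{\gamma\alpha}
\quad\text{for scalars $\tau_\alpha\in F'$ with $\tau_\alpha\tau_{-\alpha}=1$.}
\end{equation}

Choose $x_0=\sum c_i\alpha_i^\vee$ in $\h$ such that $c\in(F')^\ell$ is generic.
The span $V$ of the $v_\alpha$ is $\Gamma$-stable, and hence defined over $F$.
Choose $y_0\in V\cap\g$ with a nonzero coefficient on every $v_\alpha$. The
polynomial $P(T)=\prod_{\alpha\in\Sigma}(T-\alpha(x_0))$ has distinct roots and
lies in $F[T]$. Over $F$, define
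$$
L=\langle x,y\mid P(\ad x)y=0\rangle,\qquad
\varphi\colon L\to\g,\quad x\mapsto x_0,\quad y\mapsto y_0 .
$$
We also write $\varphi$ for the extension of this map to $L\otimes F'$.

By Lemma~\ref{eigen}(a), $\varphi$ maps the $F'$-span of the elements
$(\ad x)^ky$ isomorphically and $\Gamma$-equivariantly onto $V$. Let $e_\alpha$
be the preimage of $v_\alpha$ in this span. Putting $e_i=e_{\alpha_i}$ and
$f_i=e_{-\alpha_i}$ identifies $L\otimes F'$ with $L_c$, and $\varphi$ with the
map of \S\ref{lie}. The $e_\alpha$ transform as in (\ref{galois}). So the
elements $h_\alpha=[e_\alpha,e_{-\alpha}]$ satisfy
$\gamma(h_\alpha)=h_{\gamma\alpha}$.

We claim that the $F'$-span $W$ of (R1)--(R4) is $\Gamma$-stable. The span of
the $h_\alpha$ is $\Gamma$-stable and maps isomorphically onto $\h\otimes F'$. In
it, $\sum c_ih_i$ is the preimage of $x_0$, so (R1) is fixed by $\Gamma$. Up to
sign, the elements (R2)--(R4) are
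$$
(\ad e_\alpha)^{1+\max\{0,\,-\beta(\alpha^\vee)\}}e_\beta
\qquad\text{and}\qquad [h_\alpha,e_\alpha]-2e_\alpha ,
$$
for $\alpha,\beta\in\Sigma$ with $\beta\ne\pm\alpha$. Since $\Gamma$ preserves
$\Sigma$ and the integers $\beta(\alpha^\vee)$, it sends each of them to a scalar
multiple of another. This proves the claim.

Thus $W$ is defined over $F$. The nonzero elements among (R1)--(R4) have distinct
eigenvalues for $\ad x$, and so form a basis of $W$. Choose $\rho\in W\cap L$
with all coordinates in this basis nonzero. By Lemma~\ref{eigen}(b) and
Proposition~\ref{finitetype}, $\rho$ generates the kernel of $\varphi$ on
$L\otimes F'$ as an ideal. The map $L/(\rho)\to\g$ is therefore an isomorphism
after tensoring with $F'$, and hence is an isomorphism. That is,
\[
\g\cong\langle x,y\mid P(\ad x)y=0,\ \rho=0\rangle . \qedhere
\]
\end{proof}

\end{document}
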